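\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\oF}{\overline F}

\begin{document}

\title[The persistence exponent]{The persistence exponent of regularly varying sequences with applications to multivariate Markov walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the partial sums of an infinite variance, regularly varying function of a Markov chain stay in a convex cone up to time $n$. Under a drift condition it is governed by the exponent $\kappa$ of a stable process whose jumps carry the shapes of the extremal clusters. For $\kappa<1$ we prove regular variation with index $-\kappa$, construct a harmonic function and obtain a conditional limit theorem. In general $\kappa$ exceeds the exponent of the stable limit, so the cluster index does not determine it. We give a criterion for equality and, on the half-line, an explicit equation for $\kappa$.
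\end{abstract}

\maketitle

\section{Introduction}
Let $(\Phi_t)$ be a stationary Markov chain, let $X_t$ be an $\R^d$-valued function of $\Phi_t$, and put
\[
S_0=0,\qquad S_n=X_1+\cdots+X_n .
\]
Suppose that $(X_t)$ is regularly varying with index $\alpha\in(0,2)$ and spectral tail process $(\Theta_t)$. Under a drift condition, Mikosch and Wintenberger \cite{MW14} obtained a stable limit and precise large deviations for $(S_n)$. In both results the dependence is visible only through the \emph{cluster index}
\begin{equation}\label{eq:b}
b(\theta)=\E\Big[\Big(\sum_{t\ge0}\theta'\Theta_t\Big)_+^\alpha-\Big(\sum_{t\ge1}\theta'\Theta_t\Big)_+^\alpha\Big].
\end{equation}
At this level, $(S_n)$ behaves like a random walk with suitably chosen iid steps. We ask whether the same is true in fluctuation theory. Its basic object is the exit time
\[
\tau_x=\inf\{n\ge1:x+S_n\notin K\},\qquad x\in K,
\]
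from an open convex cone $K$, where $\emptyset\ne K\ne\R^d$.

For iid steps and $K=(0,\infty)$, the tail $\P(\tau_x>n)$ is regularly varying with index $\rho-1$, where $\rho=\lim_n\P(S_n>0)\in(0,1)$; see \cite{SA,Rog}, and \cite{Don} for the conditional limit theorem. In particular, symmetric steps give the Sparre Andersen exponent $1/2$. Walks in cones were treated in \cite{DW} for finite variance and in \cite{CDPW} for steps close to an isotropic stable law. Markov walks and chains with a Brownian limit were studied in \cite{GLL1,GLL2,DZ}. In each of these results the exponent is that of the limit process.

For regularly varying Markov walks this principle is false. A cluster of extremes becomes a single jump of the stable limit, but during the cluster the walk may leave the cone and come back. This happens at a positive rate on every scale, and so it changes the power of $n$. We therefore mark each jump of the limit with the set visited during its cluster, and let $\kappa$ be the survival exponent of the marked process. We prove the following.
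\begin{itemize}
\item If $\kappa<1$, then $\P(\tau_x>n)\sim H(x)n^{-\kappa}\ell(n)$ for $x$ deep enough in $K$, where $\ell$ is slowly varying, and the conditioned walk converges to a meander (Theorem~\ref{thm:main}). The dimension, the convex cone and $\alpha\in(0,2)$ are arbitrary.
\item If the exponent $\kappa_0$ of the stable limit is below one, then $\kappa=\kappa_0$ exactly when no cluster can leave the cone between two of its points. Otherwise $\kappa>\kappa_0$ (Theorem~\ref{thm:rigid}).
\item On the half-line the exponent is always $\kappa\wedge1$, and it is computed from the spectral tail process by an explicit equation (Theorem~\ref{thm:half}).
\end{itemize}
The effect is present in the simplest models. For $X_t=\vep_t-\vep_{t-1}/2$ with iid Cauchy noise, every $S_n$ is symmetric Cauchy, yet the exponent is $0.58\ldots$ The exponent also exceeds $1/2$ for GARCH(1,1) processes with Gaussian noise and $\alpha<2$. A vector autoregression with isotropic stable noise has the exponent of its limit in the orthant only if its coefficient matrix is diagonal.

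Section~\ref{sec:prel} contains the assumptions and a regeneration scheme. In Section~\ref{sec:cluster} we construct the marked limit and define $\kappa$. The main results are stated and compared with earlier work in Section~\ref{sec:main}, and applied to time series models in Section~\ref{sec:ex}. Their proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prel}
The chain $(\Phi_t)$ lives on a countably generated measurable space. It has kernel $P$ and stationary law $\pi$. We write $\P$ for the stationary chain and $\P_y$ for the chain started at $y$. The constants $c,C>0$ may change from line to line. Karamata's theorem and the Potter bounds are used as in \cite{BGT}.

\subsection{Regular variation}
Let $f(\Phi_t)=(X_t,X_t^*)$, where $X_t\in\R^d$ is the step of the walk. The finite-dimensional vector $X_t^*$ holds auxiliary variables, such as a volatility, and may be absent. Put $\oF(x)=\P(|f(\Phi_0)|>x)$, and choose a non-decreasing positive sequence $(a_n)$ with $n\oF(a_n)\to1$.

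\smallskip\noindent
\emph{Condition} $\mathbf{(RV_\alpha)}$: The sequence $(f(\Phi_t))$ is regularly varying with index $\alpha\in(0,2)$. If $\alpha>1$ then $\E X_0=0$, and if $\alpha=1$ then $X_0$ is symmetric.

\smallskip
Thus $\oF$ is regularly varying with index $-\alpha$. By \cite{BS}, conditionally on $|f(\Phi_0)|>x$,
\begin{equation}\label{eq:tail}
x^{-1}(X_0,\dots,X_k)\xrightarrow{d}U\,(\Theta_0,\dots,\Theta_k),\qquad x\to\infty .
\end{equation}
Here $\P(U>r)=r^{-\alpha}$ for $r\ge1$, and $U$ is independent of $\Theta=(\Theta_t)_{t\ge0}$, the $X$-component of the spectral tail process.

\subsection{The drift condition and regeneration}
We use the drift condition of \cite{MW14} in the following form.

\smallskip\noindent
\emph{Condition} $\mathbf{(DC}_p\mathbf)$: For some $p\in((\alpha-1)_+,\alpha)$ there are a function $V\ge1$ and constants $\beta\in(0,1)$, $b_0>0$ such that
\[
c(1+|f|^p)\le V\le C(1+|f|^p),\qquad PV\le\beta V+b_0 .
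\]
Every sublevel set of $V$ is small: on this set $P^l(y,\cdot)\ge\vep_0\varrho_0$ for some $l\ge1$, $\vep_0>0$ and some probability measure $\varrho_0$.

\smallskip
If $p>1$, Jensen's inequality allows us to replace $V$ by $V^{1/p}$. We therefore assume $p\le1$. When $l>1$, as in GARCH models, splitting \cite{Num} does not produce independent cycles. The next lemma confines their dependence to finitely many bounded steps.

\begin{lemma}\label{lem:split}
There are a sublevel set $\cC$ of $V$ with $\pi(\cC)>0$, an integer $m\ge1$, constants $L,\vep_1>0$ and a probability measure $\varrho$ such that
\begin{equation}\label{eq:minor}
\P_y\big(\Phi_m\in\cdot\,,\ \max_{1\le t\le m}|X_t|\le L\big)\ge\vep_1\varrho,\qquad y\in\cC .
\end{equation}
Moreover, $P^mV\le\beta'V+b'\ind_\cC$ for some $\beta'<1$ and $b'>0$.
\end{lemma}

\begin{proof}
Put $b'=b_0/(1-\beta)$, $\beta'=(1+\beta)/2$ and $\cC=\{V\le2b'/(1-\beta)\}$. We have $P^jV\le\beta^jV+b'$. This gives the last assertion for every $m$, and also $\liminf_jP^j(y,\cC)\ge1/2$ for all $y$. Hence $\pi(\cC)>0$. After increasing $l$ we may assume $\varrho_0(\cC)>0$ in the minorization on $\cC$.

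Let $P_L(y,\cdot)=\P_y(\Phi_l\in\cdot\,,\max_{1\le t\le l}|X_t|\le L)$. Its total mass tends to one as $L\to\infty$, uniformly on $\cC$. Given $\delta>0$, for large $L$ there is therefore a jointly measurable function $0\le g\le1$ with
\[
P_L(y,dz)\ge\vep_0\,g(y,z)\varrho_0(dz),\qquad\int(1-g(y,z))\varrho_0(dz)\le\delta,\qquad y\in\cC .
\]
It follows that
\[
P_L^2(y,dz')\ge\vep_0^2\Big(\int_\cC g(z,z')\varrho_0(dz)-\delta\Big)_+\varrho_0(dz'),\qquad y\in\cC .
\]
The right side does not depend on $y$ and is non-zero for small $\delta$. Take $m=2l$.
\end{proof}

Let $r(y,\cdot)\le1$ be a jointly measurable density of $\vep_1\varrho$ with respect to the left side of \eqref{eq:minor}. Given the path of the chain, we \emph{mark} the times $jm$ independently, with probabilities
\[
\ind_\cC(\Phi_{jm})\,\ind\{\max_{1\le t\le m}|X_{jm+t}|\le L\}\,r(\Phi_{jm},\Phi_{jm+m}).
\]
Let $0\le T_0<T_1<\cdots$ be the marked times and $Y_k=\Phi_{T_k}$. The kernel of an unmarked $m$-step transition is $\widetilde P=P^m-\vep_1\ind_\cC\otimes\varrho$. With $a=b'/\vep_1$,
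\[
\widetilde P(V+a)\le\beta'V+a\le\frac{\beta'+a}{1+a}\,(V+a).
\]
Iteration gives
\begin{equation}\label{eq:geom}
\E_y[V(\Phi_t);\,T_0\ge t]\le C\exp(-ct)\,V(y),\qquad t\ge0 .
\end{equation}

For $y\in\cC$ write $\P^y=\P_y(\cdot\mid T_0=0)$, and let $\P^0=\P(\cdot\mid T_0=0)$. Given the path and the marks up to $T_k$, the future has law $\P^{Y_k}$. The $k$th \emph{cycle} is $(X_t)_{T_{k-1}<t\le T_k}$. Its first $m$ terms are bounded by $L$. The piece $(\Phi_{T_{k-1}+m},\dots,\Phi_{T_k})$ starts from the law $\varrho$ and is independent of the history up to $T_{k-1}$. These pieces are therefore iid. Since $\varrho(V)<\infty$, the cycle lengths have an exponential moment. We denote their mean by $\mu$.

\section{The cluster measure and the persistence exponent}\label{sec:cluster}
Let $\ell^1$ be the space of absolutely summable sequences $a=(a_t)_{t\ge0}$ in $\R^d$. Finite sequences are padded with zeros.

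\begin{lemma}\label{lem:cycle}
Assume $\mathbf{(RV_\alpha)}$ and $\mathbf{(DC}_p\mathbf)$. Then $\Theta\in\ell^1$ a.s. Let $D$ be continuous on $\ell^1$ and satisfy $|D(a)|\le C(|a_0|\wedge1)\ind\{\|a\|_1>\delta\}$ for some $\delta>0$. Then, as $x\to\infty$,
\[
\frac1{\mu\oF(x)}\,\E^0\sum_{t=1}^{T_1}D\big(x^{-1}(X_t,\dots,X_{T_1})\big)\to\int_0^\infty\E D(r\Theta)\,\alpha r^{-\alpha-1}dr,
\]
and $\int_0^\infty\E|D(r\Theta)|\,r^{-\alpha-1}dr<\infty$.
\end{lemma}

\begin{proof}
Let $T$ be the first marked time $\ge m$, and put $\mathbf X_t=(X_t,\dots,X_T)$ for $1\le t\le m$. Kac's formula for the stationary sequence of blocks of length $m$ shows that the left side equals $m^{-1}\sum_{t=1}^m\E D(\mathbf X_t/x)/\oF(x)$. Fix $t$. By \eqref{eq:geom},
\begin{equation}\label{eq:rest}
\E\Big[\sum_{i\ge k}|X_{t+i}|^p\ind\{t+i\le T\}\,\Big|\,\Phi_t\Big]\le C\exp(-ck)\,V(\Phi_t).
\end{equation}
Take $k=0$ and use Markov's inequality. Since $1+p>\alpha$, Karamata's theorem gives, for fixed $\vep>0$ and large $x$,
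\begin{align*}
\E\big[|D(\mathbf X_t/x)|;\,|f(\Phi_t)|\le\vep x\big]
&\le Cx^{-1-p}\,\E\big[|f(\Phi_t)|V(\Phi_t);\,|f(\Phi_t)|\le\vep x\big]\\
&\le C\vep^{1+p-\alpha}\oF(x).
\end{align*}

Now condition on $|f(\Phi_t)|>\vep x$. Fix $k$ and $\delta'>0$. The probability that $\Phi_i\in\cC$ and $|X_j|>\delta'x$ for some $t\le i<j\le t+k$ is $O(x^{-p})$. Since $\Phi_T\in\cC$, truncation at $T$ does not affect the limit in \eqref{eq:tail}. The conditional mean of $x^{-p}V(\Phi_t)$ is bounded because $p<\alpha$. Hence \eqref{eq:rest} and Fatou's lemma give $\E\|\Theta\|_1^p<\infty$, and \eqref{eq:rest} upgrades the convergence of the coordinates to
\begin{equation}\label{eq:l1}
\mathbf X_t/x\xrightarrow{d}\vep U\Theta\quad\text{in }\ell^1 .
\end{equation}
This part of the expectation thus converges to the integral over $r>\vep$. Finally, $\E|D(r\Theta)|\le Cr^{1+p}$, so we may let $\vep\downarrow0$.
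\end{proof}

Let $\mathcal F$ be the class of bounded Lipschitz functions on $\ell^1$ which vanish near zero and satisfy $F(0,a_0,a_1,\dots)=F(a_0,a_1,\dots)$. For $F\in\mathcal F$ put
\[
\langle F\rangle=\int_0^\infty\E\big[F(r(\Theta_t)_{t\ge0})-F(r(\Theta_t)_{t\ge1})\big]\,\alpha r^{-\alpha-1}dr .
\]
With $D(a)=F(a_0,a_1,\dots)-F(a_1,a_2,\dots)$ the sum in Lemma~\ref{lem:cycle} telescopes, so
\begin{equation}\label{eq:F}
\frac{\E^0F(x^{-1}(X_1,\dots,X_{T_1}))}{\mu\oF(x)}\to\langle F\rangle .
\end{equation}
In particular, $\langle F\rangle\ge0$ whenever $F\ge0$.

We summarize a path by its endpoint and its range. Let $\D$ be the set of pairs $(u,R)$, where $R\subset\R^d$ is compact and contains $0$ and $u$. We equip $\D$ with the maximum of the Euclidean and Hausdorff distances, and write $\|R\|=\max_{v\in R}|v|$. The sets $\{\|R\|\le r\}$ are compact. The map
\[
\Gamma(a)=\Big(\sum_{t\ge0}a_t,\ \overline{\{a_0+\cdots+a_{k-1}:k\ge0\}}\Big)
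\]
from $\ell^1$ to $\D$ is $1$-Lipschitz. Put $\Gamma_j=\Gamma((\Theta_t)_{t\ge j})$ for $j=0,1$.

\begin{theorem}\label{thm:nu}
Assume $\mathbf{(RV_\alpha)}$ and $\mathbf{(DC}_p\mathbf)$. There is a unique measure $\nu$ on $\D\setminus\{0\}$ such that $\int g\,d\nu=\langle g\circ\Gamma\rangle$ for all bounded Lipschitz $g$ vanishing near zero. It is homogeneous of degree $-\alpha$. If $g\ge0$ is Lipschitz and homogeneous of degree one, then
\begin{equation}\label{eq:nu}
\nu(g\ge1)=\nu(g>1)=\E[g(\Gamma_0)^\alpha-g(\Gamma_1)^\alpha].
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:F}, $g\mapsto\langle g\circ\Gamma\rangle$ is a positive linear functional. On functions with compact support it is given by a Radon measure $\nu$. Replacing $g$ by $g(\cdot/r)$ multiplies the functional by $r^{-\alpha}$. Hence $\nu$ is homogeneous and no mass is lost at infinity. For \eqref{eq:nu}, test against $(g-1)_+\wedge1$ and integrate first with respect to $r$.
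\end{proof}

We call $\nu$ the \emph{cluster measure}. By \eqref{eq:b} and \eqref{eq:nu}, $b(\theta)=\nu(\theta'u>1)$. Thus the cluster index depends only on the first marginal of $\nu$.

Let $\chi:\R^d\to[-1,1]^d$ be the coordinatewise truncation at $\pm1$. The ratio $\E\chi(X_0/x)/\oF(x)$ converges: by Karamata's theorem if $\alpha\ne1$, and by symmetry if $\alpha=1$. Apply Lemma~\ref{lem:cycle} to
\[
D_\chi(a)=\chi\Big(\sum_{t\ge0}a_t\Big)-\chi\Big(\sum_{t\ge1}a_t\Big)-\chi(a_0).
\]
Together with Kac's formula this gives
\begin{equation}\label{eq:gamma}
\frac{\E^0\chi(S_{T_1}/x)}{\mu\oF(x)}\to\gamma:=\lim_{x\to\infty}\frac{\E\chi(X_0/x)}{\oF(x)}+\int_0^\infty\E D_\chi(r\Theta)\,\alpha r^{-\alpha-1}dr .
\end{equation}

Take a Poisson process of points $(t_i,u_i,R_i)$ with intensity $dt\otimes\nu$. Let $Z$ be the L\'evy process with jumps $u_i$ at the times $t_i$, no Gaussian part, and drift $\gamma$ relative to $\chi$. Its \emph{decorated range} is the compact set
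\[
\cR_t=\overline{\{Z_s:s\le t\}\cup\textstyle\bigcup_{t_i\le t}(Z_{t_i-}+R_i)} .
\]
Lemma~\ref{lem:ABC} will show that $a_n^{-1}\Gamma(X_1,\dots,X_{[nt]})\xrightarrow{d}(Z_t,\cR_t)$, jointly in finitely many $t$. Hence this process is self-similar with index $1/\alpha$, and $Z_1$ is the stable limit of $a_n^{-1}S_n$. We exclude degenerate limits.

\smallskip\noindent
\emph{Condition} $\mathbf{(ND)}$: $Z_1$ has an everywhere positive density $\phi$.

\smallskip
Stable densities are bounded and continuous. For $d=1$ the condition says that $0<\P(Z_1>0)<1$. For $\alpha>1$ it says only that $Z_1$ is not concentrated on a hyperplane \cite{Tay}.

Define the killed semigroup and its total mass by
\[
Q_t(x,B)=\P(x+\cR_t\subset K,\ x+Z_t\in B),\qquad Q_t(x)=Q_t(x,K).
\]
The \emph{persistence exponent} is
\begin{equation}\label{eq:kappa}
\kappa=-\lim_{t\to\infty}\frac{\log Q_t(x)}{\log t},\qquad x\in K .
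\end{equation}
In Section~\ref{sec:apriori} we prove that this limit exists, is finite and does not depend on $x$. If every $R_i$ is replaced by $\{0,u_i\}$, we obtain the semigroup $Q^0$ and the exponent $\kappa_0$ of the ordinary stable process. Clearly $\kappa\ge\kappa_0$.

\section{Fluctuation theory for functions of Markov chains}\label{sec:main}
From now on we assume $\mathbf{(RV_\alpha)}$, $\mathbf{(DC}_p\mathbf)$ and $\mathbf{(ND)}$.

\subsection{Exit times and conditional limits}
The following optional condition says that an extreme initial value can carry the walk into the interior of the cone:
\begin{equation}\label{eq:J}
\P\Big(\inf_{k\ge0}\operatorname{dist}(\Theta_0+\cdots+\Theta_k,\,K^c)>0\Big)>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\ne\R^d$ be a non-empty open convex cone.
\begin{enumerate}
\item If $x\in K$ is sufficiently far from $\partial K$, then
\[
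n^{-\kappa+o(1)}\le\P(\tau_x>n)\le n^{-(\kappa\wedge1)+o(1)} .
\]
Under \eqref{eq:J}, $\P(\tau_x>n)=n^{-(\kappa\wedge1)+o(1)}$ for every $x\in K$.
\item Let $\kappa<1$. There are a slowly varying function $\ell$ and a function $H\ge0$ such that, for $\pi$-a.e.\ $y$ and all $x\in K$,
\[
\frac{\P_y(\tau_x>n)}{n^{-\kappa}\ell(n)}\to H(y,x),\qquad
\frac{\P(\tau_x>n)}{n^{-\kappa}\ell(n)}\to H(x)=\int H(y,x)\,\pi(dy).
\]
Both limits are finite, and
\[
H(y,x)=\E_y[H(\Phi_1,x+X_1);\,\tau_x>1].
\]
We have $H(x)>0$ if $x$ is sufficiently far from $\partial K$, and for all $x\in K$ under \eqref{eq:J}.
\item Let $\kappa<1$. There is a unique probability law $\eta$ on $K$, with bounded density and finite moments of all orders in $(0,\alpha)$, such that the measures $\eta_t=t^{-\kappa}\eta(t^{-1/\alpha}\,\cdot)$ satisfy $\eta_sQ_{t-s}=\eta_t$ for $0<s<t$. If $H(x)>0$ and $0<\vep<t_1<\cdots<t_k\le1$, then the law of $(a_n^{-1}S_{[nt_i]})_{i\le k}$ given $\tau_x>n$ converges weakly to
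\begin{equation}\label{eq:meander}
\int\eta_\vep(dz)\,\P\big(z+\cR_{1-\vep}\subset K,\ (z+Z_{t_i-\vep})_{i\le k}\in\cdot\,\big).
\end{equation}
In particular, the conditional law of $a_n^{-1}S_n$ converges to $\eta$. The same holds under $\P_y$ for $\pi$-a.e.\ $y$ with $H(y,x)>0$.
\end{enumerate}
\end{theorem}

The laws \eqref{eq:meander} do not depend on $\vep$. They define the meander of the decorated process.

\subsection{Comparison with the stable limit}
For $x\in K$ define the sublinear function $\|v\|_x=\inf\{\la>0:\la x+v\in K\}$. Then $x+v\in K$ if and only if $\|v\|_x<1$. Put
\begin{align*}
b_x&=\E\Big[\Big\|\sum_{t\ge0}\Theta_t\Big\|_x^\alpha-\Big\|\sum_{t\ge1}\Theta_t\Big\|_x^\alpha\Big],\\
b_x^*&=\E\Big[\sup_{k\ge0}\Big\|\sum_{t=0}^k\Theta_t\Big\|_x^\alpha-\sup_{k\ge1}\Big\|\sum_{t=1}^k\Theta_t\Big\|_x^\alpha\Big].
\end{align*}
For $K=(0,\infty)$ and $x=1$, the first quantity is the cluster index $b(-1)$. The second is its analog for the running minimum of the walk.

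\begin{theorem}\label{thm:rigid}
\begin{enumerate}
\item Let $\kappa_0<1$. Then $\kappa=\kappa_0$ if and only if $b_x^*=b_x$ for all $x\in K$. This condition is equivalent to
\begin{equation}\label{eq:noexit}
\nu(x+u\in K,\ x+R\not\subset K)=0\quad\text{for all }x\in K .
\end{equation}
It implies $\kappa=\kappa_0$ also when $\kappa_0\ge1$.
\item If $\nu(u\in K,\ R\subset\overline K)>0$, then $\kappa<1$. If $\nu(u\in K)>0$, then $\kappa_0<1$.
\end{enumerate}
\end{theorem}

The problem for a half-space $\{\theta'x>0\}$ is the one-dimensional problem for $(\theta'X_t)$, with the remaining coordinates regarded as auxiliary. So let $d=1$ and $K=(0,\infty)$. Then $\kappa_0=1-\rho$ with $\rho=\P(Z_1>0)$; see \cite[Chapter VIII]{Ber}. Write $v=\min R$ and define, for $0\le s<\alpha$,
\[
\psi(s)=s\gamma+\int\big[(1+u)^s\ind\{v>-1\}-1-s\chi(u)\big]\,d\nu .
\]
For $\alpha\ne1$, strict stability determines $\gamma$, and
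\[
\psi(s)=\int\big[(1+u)^s\ind\{v>-1\}-1-su\ind\{\alpha>1\}\big]\,d\nu .
\]

\begin{theorem}\label{thm:half}
Let $K=(0,\infty)$. For every $x>0$,
\[
-\lim_{n\to\infty}\frac{\log\P(\tau_x>n)}{\log n}=\kappa\wedge1=\frac1\alpha\sup\{s\in[0,\alpha):\psi(s)\le0\}.
\]
If $\kappa<1$, then $\alpha\kappa$ is the only zero of $\psi$ in $(0,\alpha)$. The exponent equals $1-\rho$ if $\nu(v<u\wedge0)=0$, and is strictly larger otherwise.
\end{theorem}

\begin{corollary}
We have $\kappa=\kappa_0$ for every convex cone if and only if, for $\nu$-a.e.\ $(u,R)$, the set $R$ lies on the segment $[0,u]$. Otherwise $\kappa>\kappa_0$ for some half-space.
\end{corollary}

\begin{proof}
If $R\subset[0,u]$ a.e., convexity gives \eqref{eq:noexit}. If $R\not\subset[0,u]$, strict separation gives an open set of directions $\theta$ with $\min\theta'R<\theta'u\wedge0$. When this happens on a set of positive measure, some $\theta$ from a countable dense set works on a set of positive measure. Apply Theorem~\ref{thm:half}.
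\end{proof}

\subsection*{A discussion of related results}
Grama, Lauvergnat and Le Page \cite{GLL1,GLL2} proved the analogs of parts (2) and (3) of Theorem~\ref{thm:main} on the half-line, for Markov walks with more than two moments. Their exponent is $1/2$ and their limit is the Rayleigh law. General bounds for processes with stationary increments were given in \cite{AGP}; see \cite{AS} for a survey of persistence.

The closest infinite variance result in cones is due to Cygan, Denisov, Palmowski and Wachtel \cite{CDPW}, who build on \cite{BB,BPW}. They treat iid steps whose density is close to an isotropic stable density, with $\alpha\ne1$, in right circular cones, which need not be convex. In that setting they obtain more than we do: $\ell$ is constant, and the convergence holds in the Skorokhod space. Non-symmetric stable processes in cones are studied in \cite{Lez}. For iid steps, Theorems~\ref{thm:main} and~\ref{thm:rigid}(2) apply to every convex cone charged by the L\'evy measure, without local assumptions on the steps. When $\kappa\ge1$, we prove only the logarithmic statements of Theorem~\ref{thm:main}(1).

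Several ingredients have known sources. Telescoping sums go back to Jakubowski \cite{Jak}, and the expression $\langle F\rangle$ appears as a large deviation limit in \cite{MW16}, where suprema and ruin are also treated. Limit theorems which retain the shape of the clusters were proved in \cite{BPS,FFMT}. The decorations act as a killing potential of order $|x|^{-\alpha}$ and also suppress some jumps. Potentials of this order are known to change the boundary decay of heat kernels \cite{CKSV}. The equation $\psi(s)=0$ is Cram\'er's condition for a self-similar Markov process; compare \cite{Riv}. Our uniqueness argument follows the pattern of separation followed by coupling, as used for intersection exponents \cite{Law} and quasi-stationary laws \cite{CV}. Because survival is monotone for the order defined by $K$, we need neither a rate of convergence nor heat kernel estimates.

\section{Examples}\label{sec:ex}
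In the first two examples $X_t=\sum_{j\ge0}\Psi_j\vep_{t-j}$, where $(\vep_t)$ is iid isotropic $\alpha$-stable. By the form of the tail process of a linear process \cite{MSe}, the integral in Lemma~\ref{lem:cycle} is a constant multiple of $\sum_j\int D((\Psi_{j+t}z)_{t\ge0})|z|^{-d-\alpha}dz$. The sum defining $\nu$ then telescopes. Hence, up to a constant factor, $\nu$ is the image of $|z|^{-d-\alpha}dz$ under $z\mapsto\Gamma((\Psi_jz)_{j\ge0})$. By symmetry $\gamma=0$, and $\mathbf{(ND)}$ holds when $\sum_j\Psi_j$ is invertible.

\subsection{Vector autoregression}
Let $\Phi_t=X_t=AX_{t-1}+\vep_t$ with $\|A\|<1$. Condition $\mathbf{(DC}_p\mathbf)$ holds with $V=1+|x|^p$. The endpoint $u=(I-A)^{-1}z$ has a positive density under $\nu$, and $R$ is the closure of $\{(I-A^k)u:k\ge0\}$. Thus $\kappa_0<1$ for every $K$. We claim that
\[
\kappa=\kappa_0\iff AK\subset\overline K\ \text{ and }\ (I-A)K\subset\overline K .
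\]
Indeed, \eqref{eq:noexit} implies $Ax+(I-A)y\in\overline K$ for all $x,y\in K$. Letting $x$ or $y$ tend to zero gives the two inclusions. Conversely, the inclusions show that $A^k$ and $I-A^k=(I+\cdots+A^{k-1})(I-A)$ preserve $\overline K$. Given $x,y\in K$, choose $\delta\in(0,1)$ with $y-\delta x\in K$. Then $A^kx+(I-A^k)y\in\delta x+\overline K\subset K$, which gives \eqref{eq:noexit}.

For example, let $K=(0,\infty)^d$, and let $A$ have non-negative entries without being diagonal. Theorem~\ref{thm:rigid} gives $\kappa_0<\kappa<1$, so all of Theorem~\ref{thm:main} applies. Note that $X_t$ differs from the iid sequence $(I-A)^{-1}\vep_t$ only by a coboundary.

\subsection{Moving average}
Let $d=1$, $K=(0,\infty)$ and $X_t=\vep_t-a\vep_{t-1}$ with $0\le a<1$. Take $\Phi_t=X_t^*=(\vep_t,\vep_{t-1})$ and $V=1+2|\vep_t|^p+|\vep_{t-1}|^p$. A cluster with $u>0$ has $v=0$, and a cluster with $u<0$ has $v=u/(1-a)$. Hence $\psi(s)$ is a positive multiple of
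\[
\int_0^\infty\big[(1+r)^s+(1-r)^s\ind\{r<1-a\}-2\big]\,r^{-\alpha-1}dr .
\]
We evaluate the beta integrals, writing $\Gamma$ here for Euler's function. The number $s=\alpha\kappa$ is the root in $[\alpha/2,\alpha)$ of
\[
\frac{\Gamma(1+s)\Gamma(\alpha-s)\sin(\pi(s-\alpha/2))}{\Gamma(1+\alpha)\sin(\pi\alpha/2)}=\int_{1-a}^1(1-r)^sr^{-\alpha-1}dr .
\]
As $a$ runs through $[0,1)$, the exponent $\kappa$ increases continuously through $[1/2,1)$, while the stable limit changes only by a scale factor. For $\alpha=1$ and $a=1/2$ one finds $\kappa=0.58\ldots$

For $a>1$ the integrand in brackets becomes $(1+r)^s\ind\{r<a-1\}+(1-r)_+^s-2$. The integral tends to $-\infty$ as $a\downarrow1$, uniformly in $s<\alpha$. So the exponent $1$ also occurs in Theorem~\ref{thm:half}.

\subsection{GARCH(1,1) process}
Let $X_t=\sigma_t\vep_t$ with iid standard normal $(\vep_t)$, and let $\sigma_{t+1}^2=\alpha_0+A_t\sigma_t^2$, where $A_t=\alpha_1\vep_t^2+\beta_1$ and the parameters are positive. Assume $\E A_0^{\alpha/2}=1$ for some $\alpha\in(0,2)$. We show that, on the half-line,
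\begin{equation}\label{eq:garch}
1/2<\kappa\le1/\alpha .
\end{equation}
In particular, all of Theorem~\ref{thm:main} applies when $1<\alpha<2$.

Take $\Phi_t=f(\Phi_t)=(X_t,\sigma_{t+1})$, with state space $\{\sigma\ge(\alpha_0+\alpha_1x^2)^{1/2}\}$, and $V=1+\sigma^p$. The drift inequality follows from $\E A_0^{p/2}<1$. If $\sigma_1$ is bounded, the density of $\sigma_2$ is bounded below on a fixed interval, so sublevel sets are small with $l=2$. Regular variation is known \cite{MSt}. Breiman's lemma gives
\[
\Theta_t=\vep_t\,(A_0\cdots A_{t-1})^{1/2}(\vep_0^2+A_0)^{-1/2},
\]
where the law of $\vep_0$ is tilted by $(\vep_0^2+A_0)^{\alpha/2}$. Given their absolute values, the $\Theta_t$ have iid symmetric signs. Hence $\langle F\rangle=\langle\widetilde F\rangle$, where $\widetilde F\in\mathcal F$ is the average of $F$ over such signs.

Put $g_0(x)=(x-1)_+\wedge1$, and let $F_2(a)$ be $g_0$ applied to the second largest of the $|a_t|$. The integrand defining $\langle F_2\rangle$ is non-negative. Its integral in $r$ is positive on the event $\sup_{t\ge2}|\Theta_t|<|\Theta_0|\wedge|\Theta_1|$. This event has positive probability: $\beta_1<1$, and we may require a long run of small values $\vep_2,\dots,\vep_k$. So $\langle F_2\rangle>0$.

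A sum with independent symmetric signs is at least as large as the modulus of any given term with probability at least $1/4$. Apply this to the whole sequence, and then to the two parts obtained by cutting it between its two largest terms. Since $\langle\cdot\rangle$ is monotone,
\[
\int g_0(u)\,d\nu\ge\tfrac14\langle F_2\rangle,\qquad\int g_0((u\wedge0)-v)\,d\nu\ge\tfrac1{16}\langle F_2\rangle .
\]
The first bound and symmetry give $\mathbf{(ND)}$ and $\rho=1/2$. The second bound and Theorem~\ref{thm:half} give $\kappa>1/2$.

L\'evy's inequality, applied conditionally on $(|X_t|)$, yields $\P(\tau_x>n)\ge\P(|S_n|<x)$. Take $x=\delta a_n$ and let $n\to\infty$. Then $Q_1(2\delta)\ge c\delta$ for $\delta\le1$, and self-similarity gives $\kappa\le1/\alpha$. This proves \eqref{eq:garch}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
\subsection{The walk at the marked times}
Put $\la_n=\mu^{1/\alpha}a_n$, so that $n\mu\oF(\la_n)\to1$.

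\begin{lemma}\label{lem:ABC}
\begin{enumerate}
\item[(A)] Let $y_n\in\cC$ and $k_n/n\to t>0$. Under $\P^{y_n}$, both
\[
\la_n^{-1}\Gamma(X_1,\dots,X_{T_{k_n}})\quad\text{and}\quad a_n^{-1}\Gamma(X_1,\dots,X_{k_n})
\]
converge in law to $(Z_t,\cR_t)$. Each convergence holds jointly for finitely many $t$.
\item[(B)] For $y\in\cC$, $x\ge1$ and every stopping time $\sigma$ of the sequence of cycles,
\[
\P^y\big(\max_{k\le\sigma}|S_{T_k}|>x\big)\le C\oF(x)\,\E^y\sigma .
\]
\item[(C)] The walks under $\P^y$ and $\P^{y'}$ can be coupled so that they have the same marked times and always differ by at most $2mL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (C), let the two chains coincide from time $m$ on.

Write the $k$th cycle sum as $\zeta_k+\xi_k$, where $\zeta_k$ is the sum of its first $m$ terms. Let $\Gamma^{(k)}$ be the image under $\Gamma$ of the remaining terms. The $\Gamma^{(k)}$ are iid and lie within a bounded distance of the images of the full cycles. By \eqref{eq:F}, $n\P(\la_n^{-1}\Gamma^{(1)}\in\cdot)\to\nu$ away from zero.

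Put $h(y)=\E^y\zeta_1$ and $\bar\zeta=\E^0\zeta_1$. The law of $Y_1$ is the same under every $\P^y$ and equals that of $Y_0$ under $\P^0$. Therefore
\[
M_k=\sum_{i=1}^k(\zeta_i-\bar\zeta)+h(Y_k)-h(Y_0)
\]
is a martingale with bounded increments. With $\tilde\xi_i=\xi_i+\bar\zeta$ we have
\begin{equation}\label{eq:dec}
S_{T_k}=\sum_{i=1}^k\tilde\xi_i+M_k+O(1).
\end{equation}
Under $\P^0$ the difference $S_{T_1}-\tilde\xi_1$ is bounded and centered. As $\chi$ is Lipschitz, and linear near zero,
\[
\E\chi(\tilde\xi_1/x)=\E^0\chi(S_{T_1}/x)+O(\oF(x)/x)=(\gamma+o(1))\mu\oF(x)
\]
by \eqref{eq:gamma}. Moreover, $\P(|\tilde\xi_1|>x)$ and $\E|\chi(\tilde\xi_1/x)|^2$ are $O(\oF(x))$. Now (B) follows from \eqref{eq:dec} by truncation at $x$, Wald's identity and Doob's inequality, because $x^{-2}=O(\oF(x))$.

By the classical limit theorem for iid sums \cite[Section 7.2]{Res}, the process $\la_n^{-1}\sum_{i\le nt}\tilde\xi_i$ converges to $Z$ in the $J_1$ topology. It does so jointly with the point process of the $(i/n,\la_n^{-1}\Gamma^{(i)})$, whose limit is our Poisson process. The martingale in \eqref{eq:dec} is negligible, uniformly in $y$, since $\sqrt n=o(\la_n)$. Discarding the decorations of size at most $\vep$ changes the rescaled range by at most $\vep+o(1)$, and changes $\cR_t$ by at most $\vep$. The continuous mapping theorem applies to the finitely many remaining decorations. This gives the first convergence in (A).

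The second follows because $T_k/k\to\mu$. Indeed, with probability tending to one, time $k_n$ lies between the marked times with indices $[(t\pm\vep)n/\mu]$. The rescaled range of the path between them converges to a copy of $\cR_{2\vep}$, which shrinks to $\{0\}$ as $\vep\downarrow0$.
\end{proof}

Since the initial segment up to $T_0$ is negligible, (A) also holds under $\P$.

Write $x\preceq x'$ if $x'-x\in\overline K$. Since $K+\overline K=K$, survival in $K$ is increasing in the starting point for this order. We fix the vector $e\in K$ from Lemma~\ref{lem:app}(3). It satisfies
\begin{equation}\label{eq:e}
Q_t\big(x,(4t)^{1/\alpha}e+K\big)>0,\qquad x\in K,\ t>0 .
\end{equation}
As $e$ is an interior point of $K$, we have $x\preceq C|x|e$ for every $x\in\R^d$.

For compact $R$, consider the points $x$ with $x+R\subset\overline K$ and $x+R\not\subset K$. Every line parallel to $e$ contains at most one of them, so they form a Lebesgue null set. Hence \emph{survival is a continuity event in {\rm(A)} whenever the limiting starting point is independent of $(Z,\cR)$ and has a density.} For a fixed starting point it is an open event, so the portmanteau theorem gives lower bounds.

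Put
\[
W_k=x+S_{T_k},\qquad N=\min\{k\ge0:\tau_x\le T_k\}.
\]
Then $(Y_k,W_k)$ is a Markov chain on $\cC\times K$, killed at time $N$. We consider initial sub-probability laws $\omega$ such that
\begin{equation}\label{eq:omega}
\int|w|^s\,\omega(dy,dw)<\infty\quad\text{for all }0<s<\alpha,
\end{equation}
and write
\[
q(n)=\P_\omega(N>n),\qquad q^+(n)=\P_\omega(N>n,\ W_n\succeq\la_ne).
\]
For a point mass we write $\P_{y,w}$ and $q_{y,w}$, with $q_{y,w}=0$ if $w\notin K$.

By \eqref{eq:geom} and H\"older's inequality, $\E[|X_t|^s;T_0\ge t]$ decays geometrically for $s<\alpha$. Hence
\begin{equation}\label{eq:first}
\E\Big(\sum_{t=1}^{T_0}|X_t|\Big)^s<\infty,\qquad 0<s<\alpha .
\end{equation}
So the law of $(Y_0,W_0)$ on $\{N>0\}$ satisfies \eqref{eq:omega} under $\P$, and under $\P_y$ for $\pi$-a.e.\ $y$.

\subsection{Separation from the boundary}\label{sec:apriori}
For $\Lambda\ge2$ let $G(\Lambda)=Q_{\Lambda-1}(e,\Lambda^{1/\alpha}e+K)$. This is positive by \eqref{eq:e}. For the moment we define
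\begin{equation}\label{eq:kappa2}
\kappa=\inf_{\Lambda\in\{2,3,\dots\}}\frac{-\log G(\Lambda)}{\log\Lambda}.
\end{equation}
We will see that this agrees with \eqref{eq:kappa}. Call $\omega$ \emph{viable} if $q^+(n)>0$ for infinitely many $n$.

\begin{lemma}\label{lem:sep}
Let $\kappa'>\kappa$.
\begin{enumerate}
\item There are $c>0$ and $n_0$ such that for $n\ge n_0$, $n'\ge2n$, $y\in\cC$ and $w\succeq\la_ne$,
\[
\P_{y,w}\big(N>n'-n,\ W_{n'-n}\succeq\la_{n'}e\big)\ge c\,(n/n')^{\kappa'}.
\]
\item If $\omega$ is not viable, then $q(n)$ decays faster than every power of $n$. If $\omega$ is viable, then $q(n)\le Cq^+(n)$ for large $n$, and
\begin{equation}\label{eq:double}
q(n')\ge c\,(n/n')^{\kappa'}q(n),\qquad n'\ge n\ge1 .
\end{equation}
The constants in this part may depend on $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an integer $\Lambda$ with $G(\Lambda)>\Lambda^{-\kappa'}$. By (A) and monotonicity, the probability in question is at least $\Lambda^{-\kappa'}$ when $n'=\Lambda n$ and $n$ is large. It is also bounded below for large $n$ when $n'/n\in[2,2\Lambda]$: pass to a subsequence along which the ratio converges, and use $G>0$. The general case follows from the Markov property along the scales $n,\Lambda n,\dots,\Lambda^jn,n'$.

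(2) For every $z$,
\[
\P\big(z+Z_1\in K\setminus(\delta e+K)\big)\le\|\phi-\phi(\cdot+\delta e)\|_{L^1},
\]
and the right side tends to zero with $\delta$. Weak convergence to a law with a density is uniform over convex sets \cite{Rao}. Hence, given $\vep>0$, we can choose $\delta>0$ such that for large $k$,
\[
q(2k)\le\vep q(k)+\P_\omega(N>2k,\ W_{2k}\succeq\delta\la_ke).
\]
Take $k=[n/4]$. By (A) and \eqref{eq:e}, from any $w\succeq\delta\la_ke$ the chain survives $n-2k$ steps and ends above $\la_ne$ with probability bounded away from zero. Therefore
\begin{equation}\label{eq:rec}
q(n)\le\vep\,q([n/4])+C_\vep\,q^+(n),\qquad n\ge n_\vep .
\end{equation}
If $\omega$ is not viable, the last term eventually vanishes. Since $\vep$ is arbitrary, the first claim follows.

If $\omega$ is viable, part (1) gives $q^+(n)\ge cn^{-\kappa'}$ for large $n$. It also gives $q^+([n/4^i])\le C4^{i\kappa'}q^+(n)$ whenever $[n/4^i]\ge n_0$. Iterating \eqref{eq:rec} with $\vep=4^{-\kappa'}/2$, we obtain
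\[
q(n)\le C\sum_{i\ge0}2^{-i}q^+(n)+Cn^{-\kappa'}\le Cq^+(n).
\]
Part (1) and the monotonicity of $q$ now yield \eqref{eq:double}.
\end{proof}

This proof used only (A), the Markov property and monotonicity. It therefore applies to the limit process itself, observed at integer times and started at $e$, with $\la_n=(n+1)^{1/\alpha}$. There $q(n)=Q_n(e)$ and $q^+(n)=G(n+1)\le(n+1)^{-\kappa}$. Using self-similarity, we get for every $\kappa'>\kappa$ and all $t>0$
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_t(x)&\le C\,(|x|^\alpha/t)^\kappa,&&x\in K,\\
Q_t(r'e)&\le C\,(r'/r)^{\alpha\kappa'}Q_t(re),&&r'\ge r>0 .
\end{aligned}
\end{equation}
Taking $r'=t^{1/\alpha}$ in the second bound gives $Q_t(re)\ge c_r\,t^{-\kappa'}$ for large $t$. Hence the limit \eqref{eq:kappa} exists and equals \eqref{eq:kappa2}. The same statements hold for $Q^0$ and $\kappa_0$.

\subsection{Proof of part (1)}
For $0<\vartheta<1$ put
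\[
A(n)=\frac1n\sum_{k<n}q(k)+n^{-\vartheta}\ \ge q(n).
\]
Apply (B) with $\sigma=N\wedge n$, and use \eqref{eq:omega} and the Potter bounds. For each $s\in(\alpha\vartheta,\alpha)$ we obtain
\begin{equation}\label{eq:far}
\P_\omega(N>n,\ |W_n|>r\la_n)\le Cr^{-s}A(n),\qquad r\ge1 .
\end{equation}

For the upper bound we may assume $\kappa>0$ and take $\vartheta<\kappa\wedge1$. By (A), monotonicity and \eqref{eq:Q}, for fixed $j,r\ge1$,
\[
\limsup_{n\to\infty}\ \sup_{y\in\cC,\,|w|\le r\la_n}q_{y,w}(jn)\le C\,(r^\alpha/j)^\vartheta .
\]
Split the values of $|W_n|/\la_n$ into dyadic intervals, up to a level $2^I$ with $2^{-Is}\le j^{-\vartheta}$, and use \eqref{eq:far}. Since $s>\alpha\vartheta$, this gives
\[
q((j+1)n)\le Cj^{-\vartheta}A(n),\qquad n\ge n(j),
\]
with $C$ independent of $j$. Summation over $j<\Lambda$ yields $A(\Lambda n)\le C\Lambda^{-\vartheta}A(n)$ for large $n$, with $C$ independent of the integer $\Lambda$. We iterate this bound, and then let $\Lambda\to\infty$ and $\vartheta\uparrow\kappa\wedge1$. The result is $q(n)\le n^{-(\kappa\wedge1)+o(1)}$.

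Let $\omega$ be the initial law induced by $\P$. The cycle lengths and $T_0$ have exponential moments, so
\begin{equation}\label{eq:sand}
q(n)\le\P(\tau_x>n)\le q([n/(2\mu)])+C\exp(-cn).
\end{equation}
Under $\P_y$ the same holds with an additional factor $V(y)$ in the last term. This proves the upper bound for all $x\in K$.

If $x$ is far enough from $\partial K$, then $\omega(w\succeq\la_{n_0}e)>0$. By Lemma~\ref{lem:sep}(1), $\omega$ is viable, and \eqref{eq:double} gives the lower bound.

Now assume \eqref{eq:J} and let $x\in K$ be arbitrary. For some $\delta>0$, with positive probability the closure of $\{\Theta_0+\cdots+\Theta_k:k\ge0\}$ lies in $\delta e+K$. This is an open condition in $\ell^1$, and it is preserved under multiplication by $U\ge1$. By \eqref{eq:l1} with $t=1$, with probability at least $c\oF(\la_n)$ the walk survives up to the marked time $T$ and is then above $\delta\la_ne$. From there it survives $n$ further cycles with probability at least $c$. Thus $\P(\tau_x>n)\ge c/n$. By \eqref{eq:sand} and Lemma~\ref{lem:sep}(2), $\omega$ is viable, so also $\P(\tau_x>n)\ge n^{-\kappa+o(1)}$. Part (1) follows.

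\subsection{The entrance law}
From now on $\kappa<1$, and we fix $\kappa'\in(\kappa,1)$. Consider families $(\eta_t)$ of finite non-zero measures on $K$, indexed by the positive rationals. We call such a family \emph{regular} if
\begin{itemize}
\item $\eta_1(K)=1$ and $\eta_sQ_{t-s}=\eta_t$ for $s<t$;
\item the probability laws $\bar\eta_t=\eta_t(t^{1/\alpha}\,\cdot)/\eta_t(K)$ have uniformly bounded densities, and uniformly bounded moments of each order in $(0,\alpha)$.
\end{itemize}

\begin{lemma}\label{lem:unique}
There is at most one regular family.
\end{lemma}

\begin{proof}
Let $(\eta_t)$ and $(\eta_t')$ be regular. For $t\le1$ put $h_t=Q_{1-t}(\cdot)$, which is positive on $K$. The measures $h_t\eta_t$ and $h_t\eta_t'$ are probability laws. Both evolve from time $t$ to time $t'$ by the Markov kernel
\[
Q_{t'-t}(x,dz)\,h_{t'}(z)/h_t(x).
\]
By \eqref{eq:Q} and monotonicity, the functions $x\mapsto h_t(t^{1/\alpha}x)/h_t(t^{1/\alpha}e)$ are bounded above by $C(1+|x|)^{\alpha\kappa'}$. They are also bounded away from zero on compact subsets of $K$. Both bounds are uniform in $t$.

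Now $\alpha\kappa'<\alpha$, and $\partial K$ is a Lebesgue null set. Regularity therefore provides, for each $\vep>0$, a compact set $B\subset K$ of positive volume such that both laws give mass at least $1-\vep$ to $t^{1/\alpha}B$ for all $t$.

Choose an integer $\Lambda\ge2+t_B$, with $t_B$ from Lemma~\ref{lem:app}(2). We have $h_{\Lambda t}\ge h_t$. Hence, for $x\in t^{1/\alpha}B$, the kernel from time $t$ to time $\Lambda t\le1$ dominates $c$ times the uniform law on $t^{1/\alpha}B$, where $c\in(0,1)$ does not depend on $t$.

Let $\Delta_t$ be the common mass of the positive and negative parts of $h_t\eta_t-h_t\eta_t'$. Each part gives mass at least $\Delta_t-\vep$ to $t^{1/\alpha}B$. Therefore
\[
\Delta_{\Lambda t}\le\Delta_t-c\,(\Delta_t-\vep).
\]
Starting at $t=\Lambda^{-j}$, we get $\Delta_1\le\vep+(1-c)^j$. So $\eta_1=\eta_1'$.

For rational $r>0$, the rescaled family
\begin{equation}\label{eq:rescale}
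t\mapsto\eta_{rt}(r^{1/\alpha}\,\cdot)/\eta_r(K)
\end{equation}
is regular too. By what we have just shown, $\eta_r$ and $\eta_r'$ are proportional for every $r$. The semigroup relation forces the proportionality constant to be one.
\end{proof}

\begin{proposition}\label{prop:conv}
There is a law $\eta$ with the properties stated in Theorem~\ref{thm:main}(3), and it is unique. For every viable $\omega$ and rational $t>0$,
\begin{equation}\label{eq:conv}
\frac{\P_\omega(N>[tn],\ \la_n^{-1}W_{[tn]}\in\cdot)}{q(n)}\to\eta_t\quad\text{weakly}.
\end{equation}
In particular, $q$ is regularly varying with index $-\kappa$. Moreover,
\begin{equation}\label{eq:mom}
\sup_n\E_\omega\big[|W_n/\la_n|^s\mid N>n\big]<\infty,\qquad 0<s<\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Take $\vartheta=\kappa'$ in \eqref{eq:far}. Since $\kappa'<1$, the bound \eqref{eq:double} gives $A(n)\le Cq(n)$. This proves \eqref{eq:mom}. By \eqref{eq:double}, the masses in \eqref{eq:conv} are bounded away from zero and infinity for each $t$. Every subsequence thus has a further subsequence along which the measures converge, for all rational $t$, to limits $\eta_t$.

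By (A), $\eta_t$ is dominated by the convolution of $\eta_{t/2}$ with the law of $Z_{t/2}$. By \eqref{eq:double}, $\eta_{t/2}(\R^d)\le C\eta_t(\R^d)$. Hence the $\bar\eta_t$ have uniformly bounded densities, and they are carried by $K$. Survival is now a continuity event, so (A) and the Markov property give $\eta_sQ_{t-s}=\eta_t$. Together with \eqref{eq:mom}, this shows that the family is regular. By Lemma~\ref{lem:unique}, the whole sequence converges and the limit does not depend on $\omega$.

By uniqueness the family coincides with each rescaling \eqref{eq:rescale}. So $\eta_t(K)$ is multiplicative and monotone in $t$, and $\eta_t=t^{-\kappa^*}\eta_1(t^{-1/\alpha}\,\cdot)$ for some $\kappa^*$. Since \eqref{eq:double} holds for all $\kappa'>\kappa$, we have $\kappa^*\le\kappa$. On the other hand, \eqref{eq:Q} gives
\begin{equation}\label{eq:mass}
t^{-\kappa^*}=\int Q_{t-1}(x)\,\eta_1(dx)\le C(t-1)^{-\kappa}.
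\end{equation}
Hence $\kappa^*=\kappa$. Put $\eta=\eta_1$. Both sides of $\eta_1Q_{t-1}=\eta_t$ are weakly continuous in $t$, so the identity extends to real $t>1$. By scaling it extends to all pairs $s<t$. Uniqueness of $\eta$ follows from Lemma~\ref{lem:unique}.
\end{proof}

For later use, note that the equality in \eqref{eq:mass} and the second bound in \eqref{eq:Q} give $t^{-\kappa}\le CQ_{t-1}(e)$. Consequently,
\begin{equation}\label{eq:Qlow}
\inf_{t\ge0}\,(1+t)^\kappa Q_t(x)>0,\qquad x\in K .
\end{equation}

\subsection{Dependence on the initial state}
Fix $y_*\in\cC$ and $s\in(\alpha\kappa',\alpha)$. Put $q_*=q_{y_*,\la_{n_0}e}$; the corresponding point mass is viable. We claim that
\begin{equation}\label{eq:harnack}
q_{y,\la_nz}(j)\le C(1+|z|)^s\,q_{y_*,\la_ne}(j),\qquad n\ge n_0,\ j\ge0,\ y\in\cC,\ z\in\R^d .
\end{equation}
By (C) there is $C_0$ such that $q_{y,w}\le q_{y',w+C_0e}$ for all $y,y'\in\cC$. By the Potter bounds we can choose $n'\ge2n$ with $\la_{n'}e\succeq\la_nz+C_0e$ and $n'/n\le C(1+|z|)^{s/\kappa'}$. Lemma~\ref{lem:sep}(1) then gives $q_{y_*,\la_ne}(j)\ge c(n/n')^{\kappa'}q_{y,\la_nz}(j)$, which is \eqref{eq:harnack}.

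\begin{lemma}\label{lem:ratio}
For every viable $\omega$, the ratio $q(n)/q_*(n)$ has a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $(j_n)$ be any sequence of non-negative integers. Put
\[
\varphi_n(z)=q_{y_*,\la_nz}(j_n)/q_{y_*,\la_ne}(j_n).
\]
These functions are increasing for $\preceq$. They are bounded by $C(1+|z|)^s$, and $\varphi_n\ge1$ on $e+K$.

Along a subsequence, the $\varphi_n$ converge on a countable dense set. Let $\varphi^-(z)$ be the supremum of the limits over the points of this set in $z-K$, and $\varphi^+(z)$ the infimum over its points in $z+K$. Then $\varphi^-(z)\le\varphi^+(z)\le\varphi^-(z+\vep e)$ for all $\vep>0$. So on each line parallel to $e$ the two functions differ at only countably many points. For Lebesgue-a.e.\ $z$ they therefore have a common value $\varphi(z)$, and $\varphi_n(z_n)\to\varphi(z)$ whenever $z_n\to z$.

By (C), $q_{y,\la_nz}(j_n)/q_{y_*,\la_ne}(j_n)$ lies between the two values $\varphi_n(z\pm C_0e/\la_n)$. Apply the Markov property at time $n$, the convergence \eqref{eq:conv}, and \eqref{eq:mom} with an exponent in $(s,\alpha)$. Along the subsequence,
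\[
\frac{q(n+j_n)}{q(n)\,q_{y_*,\la_ne}(j_n)}\to\int\varphi\,d\eta .
\]
The limit is finite. It is positive because $\eta(e+K)=\lim q^+(n)/q(n)>0$. The same limit holds with $q_*$ in place of $q$. Since we may start from any subsequence,
\[
\frac{q(n+j_n)}{q_*(n+j_n)}\Big/\frac{q(n)}{q_*(n)}\to1 .
\]
As $(j_n)$ was arbitrary, $\log(q(n)/q_*(n))$ is a Cauchy sequence.
\end{proof}

\subsection{Proof of parts (2) and (3)}
Let $\omega$ be the initial law induced by $\P$; the argument for $\P_y$ is the same. Suppose first that $\omega$ is viable. Fix a rational $\vep\in(0,t_1)$, and put $n'=[n/\mu]$ and $j=[\vep n']$. Then $\la_{n'}\sim a_n$. For every $\delta>0$, the probability that $|T_j-\vep n|>\delta n$ is exponentially small, hence $o(q(n'))$.

Condition on the history up to $T_j$. The position $W_j$ on $\{N>j\}$ is described by \eqref{eq:conv}. The second convergence in (A) applies to the subsequent path, at the times $[nt_i]-T_j$ and $n-T_j$. Since $\eta_\vep$ has a density, the measures
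\[
\frac{\P\big(\tau_x>n,\ (a_n^{-1}S_{[nt_i]})_{i\le k}\in\cdot\,\big)}{q([n/\mu])}
\]
converge weakly to \eqref{eq:meander}. The total mass of that limit is $\eta_1(K)=1$. This shows that $\P(\tau_x>n)\sim q([n/\mu])$ and gives the conditional limit.

Put $\ell(n)=n^\kappa q_*([n/\mu])$, which is slowly varying by Proposition~\ref{prop:conv}. By Lemma~\ref{lem:ratio}, the limits in part (2) exist and are positive for viable $\omega$. By Lemma~\ref{lem:sep}(2) and \eqref{eq:sand}, they are zero otherwise. Viability in the stated cases was checked in the proof of part (1).

Finally, \eqref{eq:sand} and \eqref{eq:harnack} with $n=n_0$ give
\[
\frac{\P_y(\tau_x>n)}{n^{-\kappa}\ell(n)}\le C\Big(V(y)+|x|^s+\E_y\Big(\sum_{t=1}^{T_0}|X_t|\Big)^s\Big).
\]
The right side is $\pi$-integrable by \eqref{eq:first}. Dominated convergence yields $H(x)=\int H(y,x)\pi(dy)$. For $\pi$-a.e.\ $y$ it also allows us to pass to the limit in
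\[
\P_y(\tau_x>n+1)=\E_y\big[\P_{\Phi_1}(\tau_z>n)|_{z=x+X_1};\ \tau_x>1\big].
\]
This gives the harmonic equation and completes the proof. \qed

\section{Proofs of Theorems~\ref{thm:rigid} and~\ref{thm:half}}\label{sec:proof2}
\subsection{Proof of Theorem~\ref{thm:rigid}(1)}
Apply \eqref{eq:nu} to the functions $\max_{v\in R}\|v\|_x$ and $\|u\|_x$. This gives $b_x^*=\nu(x+R\not\subset K)$ and $b_x=\nu(x+u\notin K)$. So the left side of \eqref{eq:noexit} equals $b_x^*-b_x$. Both $b_x^*$ and $b_x$ are monotone for $\preceq$ and homogeneous in $x$. They are therefore continuous on $K$.

Suppose \eqref{eq:noexit} holds. By the compensation formula, a.s.\ there is no Poisson point such that $x+Z_{t_i-}$ and $x+Z_{t_i}$ lie in $K$ while $x+Z_{t_i-}+R_i\not\subset K$. Hence $Q=Q^0$ and $\kappa=\kappa_0$.

Suppose \eqref{eq:noexit} fails and $\kappa_0<1$. If $\kappa\ge1$ there is nothing to prove, so let $\kappa<1$. The set $\{x:b_x^*>b_x\}$ is a non-empty open cone. By Lemma~\ref{lem:app}(2) it is charged by $\eta_t$ for large $t$, and by scaling for every $t$. Hence
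\[
\int_0^1ds\int\eta_{1+s}(dx)\int\ind\{x+u\in K,\ x+R\not\subset K\}\,Q^0_{1-s}(x+u)\,d\nu>0 .
\]
By the compensation formula, with positive probability the process started from $\eta_1$ is killed by a decoration before time $1$ while the undecorated process survives. That is, the positive measure $\Delta=\eta_1(Q_1^0-Q_1)$ is non-zero.

Fix $j\ge1$, and put $I_i=\int Q^0_{2^j-2^i}(x)\,\eta_{2^i}(dx)$ for $0\le i\le j$. By self-similarity, the inequality $Q^0\ge Q$ and \eqref{eq:Qlow},
\[
I_i-I_{i+1}=2^{-i\kappa}\int Q^0_{2^{j-i}-2}(x)\,\Delta(dx)\ge c\,2^{-j\kappa},\qquad 0\le i<j .
\]
Thus $I_0\ge cj2^{-j\kappa}$. On the other hand, \eqref{eq:Q} for $Q^0$ gives $I_0\le C2^{-j\kappa_0}$, because $\eta$ has a moment of order $\alpha\kappa_0$. Letting $j\to\infty$, we conclude that $\kappa>\kappa_0$. \qed

\subsection{Proof of Theorem~\ref{thm:rigid}(2)}
Let $E_t=\{u\in t^{1/\alpha}e+K,\ R\subset\overline K\}$. By homogeneity and the assumption, $\nu(E_t)=c/t$ with $0<c<\infty$. Count the Poisson points $(s,u,R)\in[0,t]\times E_t$ with the following two properties: the process started at $e$ is alive just before $s$, and the decorated range of its increments during $(s,s+t]$ has size less than $\delta t^{1/\alpha}$. For small $\delta$ there is at most one such point, and its presence implies survival up to time $t$. Taking expectations,
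\[
Q_t(e)\ge\frac ct\,\P(\|\cR_1\|<\delta)\int_0^tQ_s(e)\,ds .
\]
The probability on the right is positive by Lemma~\ref{lem:app}(1). Hence $\int_0^tQ_s(e)\,ds$ grows at least like a positive power of $t$, which forces $\kappa<1$. The statement for $\kappa_0$ is the special case $R=\{0,u\}$. \qed

\subsection{Proof of Theorem~\ref{thm:half}}
While the killed limit process is in a compact subinterval of $(0,\infty)$, it evolves with generator
\[
\mathcal Ag(x)=\gamma g'(x)+\int\big[g(x+u)\ind\{x+v>0\}-g(x)-g'(x)\chi(u)\big]\,d\nu .
\]
For $g(x)=x^s$ with $0<s<\alpha$, self-similarity gives $\mathcal Ag(x)=\psi(s)x^{s-\alpha}$.

Suppose $\psi(s)\le0$. Dynkin's formula, localized on $[\vep,1/\vep]$, and Fatou's lemma give $\int z^sQ_t(x,dz)\le x^s$. By Markov's inequality $G(\Lambda)\le\Lambda^{-s/\alpha}$ for all $\Lambda$. Hence $\alpha\kappa\ge s$ by \eqref{eq:kappa2}.

Suppose $\psi(s)>0$, and put $g(x)=(x\wedge M)^s$. If $M$ is large, then for all $x\le1$,
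\[
\mathcal Ag(x)\ge\psi(s)-\int_{u>M-1}(1+u)^s\,d\nu\ge0 .
\]
Stop the process when it is killed or leaves $[\vep,1]$, which happens in finite time. For $x\in[\vep,1]$ we obtain $x^s\le\vep^s+M^sp_x$, where $p_x$ is the probability of reaching $(1,\infty)$ alive from $x$. Letting $\vep\downarrow0$, we get $Q_1(x)\ge M^{-s}x^sQ_1(1)$. Comparison with \eqref{eq:Q} as $x\downarrow0$ shows that $\alpha\kappa\le s$.

Since $\psi(0)\le0$, these two cases prove the formula for $\kappa\wedge1$. The function $\psi$ is continuous and strictly convex, and $\kappa\ge1-\rho>0$. This gives the statement about its zero. By homogeneity, \eqref{eq:noexit} is equivalent to $\nu(v<u\wedge0)=0$. So Theorem~\ref{thm:rigid}(1) gives the comparison of $\kappa\wedge1$ with $1-\rho$.

It remains to show that the exponent of $\P(\tau_x>n)$ is $\kappa\wedge1$ for every $x>0$. Suppose $S_k>0$ for all $n\le k\le2n$. Then the minimum of $S_0,\dots,S_{2n}$ is attained at some $t<n$, and $S_{t+k}\ge S_t$ for all $k\le n$. By stationarity,
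\[
n\,\P(\tau_x>n)\ge\P\big(\min_{n\le k\le2n}S_k>0\big).
\]
By (A) and $\mathbf{(ND)}$, the right side is bounded away from zero for large $n$. Thus $\P(\tau_x>n)\ge c/n$, and we conclude as at the end of the proof of Theorem~\ref{thm:main}(1). \qed

\appendix
\section{Irreducibility of the killed limit}
\begin{lemma}\label{lem:app}
Assume $\mathbf{(ND)}$.
\begin{enumerate}
\item $\P(\|\cR_t\|<\delta)>0$ for all $t,\delta>0$.
\item For every compact $B\subset K$ there is $t_B$ with the following property. For each $t\ge t_B$ there is $c>0$ such that $Q_t(x,dz)\ge c\,\ind_B(z)\,dz$ for all $x\in B$.
\item There is $e\in K$ satisfying \eqref{eq:e}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_M$ be the density of $\P(Z_1\in\cdot\,,\|\cR_1\|\le M)$. Then
\[
\|\phi*\phi-\phi_M*\phi_M\|_\infty\le2\|\phi\|_\infty\|\phi-\phi_M\|_{L^1}\to0,\qquad M\to\infty .
\]
Fix $M$ such that $\phi_M*\phi_M$ is bounded away from zero on the unit ball. By scaling, for every $h>0$ the law of $Z_{2h^\alpha}$ on the event $\{\|\cR_{2h^\alpha}\|\le2Mh\}$ has a density bounded away from zero on the ball of radius $h$. A succession of such steps can keep their endpoints within $h/2$ of the origin. Taking $h$ small proves (1).

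For (2) we may assume that $B$ is convex. Choose $h_0$ with $(2M+1)h_0<\operatorname{dist}(B,\partial K)$. Every large $t$ can be written as $t=2jh^\alpha$ with $h\in[h_0/2,h_0]$ and an integer $j\ge2\operatorname{diam}(B)/h$. To move from $x\in B$ to $z\in B$, make $j$ steps of the above kind. For $i<j$, require the $i$th step to end within $h/4$ of $x+i(z-x)/j$. The decorated range then stays in $K$, and the density at $z$ is bounded below uniformly in $x,z\in B$.

For (3), fix $e_0\in K$. By (2) there is $t_0$ such that $Q_t(e_0,2e_0+K)>0$ for all $t\ge t_0$. Every $x\in K$ satisfies $x\succeq2^{-j}e_0$ for some $j\ge1$. By scaling and monotonicity, the process started at $x$ can be alive and in $e_0+K$ at time
\[
t_0\sum_{i=1}^j2^{-i\alpha}<t_1:=t_0/(2^\alpha-1).
\]
Hence $Q_{t_0+t_1}(x,e_0+K)>0$ for all $x\in K$. By self-similarity, $e=(4(t_0+t_1))^{-1/\alpha}e_0$ satisfies \eqref{eq:e}.
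\end{proof}

\end{document}
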